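\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Kernel multiplier algebras on the ball]{The corona problem for kernel multiplier algebras on the ball: the complete range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which kernel multiplier algebras of Besov-Sobolev spaces on the unit ball of $\C^n$, $n\geq2$, satisfy the corona theorem. For $1<p<\infty$ and $\sigma>0$, the algebra $K_p^\sigma(\B_n)$ has the Corona Property if and only if either $p\sigma<1$, or $p\sigma=1$ and $p\geq2$. In particular the corona theorem holds for the kernel multipliers of the Drury-Arveson space. The Convex Poisson Property, to which the alternate Toeplitz corona theorem of Sawyer and Wick reduces the problem, therefore holds for $B_2^\sigma(\B_n)$ exactly when $\sigma\leq\frac12$.
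\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson's corona theorem \cite{Car} says that finitely many bounded analytic functions on the disk generate $H^\infty$ as an ideal as soon as they are jointly bounded away from zero. On the unit ball $\B_n$ of $\C^n$, Costea, Sawyer and Wick \cite{CoSaWi} proved the corresponding theorem for the multipliers of the Besov-Sobolev spaces $B_2^\sigma(\B_n)$, $0\leq\sigma\leq\frac12$. Their proof passes through the Toeplitz corona theorem, and so depends on the complete Pick property. In order to do without that property, Sawyer and Wick \cite{SaWi} introduced the algebra $K_p^\sigma(\B_n)$ of \emph{kernel multipliers}, normed by
\begin{equation*}
\|\varphi\|_{K_p^\sigma}=\sup_{a\in\B_n}\|\varphi\widetilde{k_a}\|_{B_p^\sigma},\qquad \widetilde{k_a}(z)=\frac{(1-|a|^2)^\sigma}{(1-\langle z,a\rangle)^{2\sigma}}.
\end{equation*}
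This algebra has the \emph{Corona Property} if, for all $N$ and $c>0$, there is $C$ such that every $\varphi=(\varphi_1,\ldots,\varphi_N)$ with $\|\varphi\|_{K_p^\sigma}\leq1$ and $|\varphi|\geq c$ admits a solution of
\begin{equation*}
\varphi\cdot f=\varphi_1f_1+\cdots+\varphi_Nf_N=1
\end{equation*}
with $\|f\|_{K_p^\sigma}\leq C$.

The main result of \cite{SaWi}, which builds on \cite{AgMc}, \cite{Amar} and \cite{TrWi}, is the alternate Toeplitz corona theorem. For the spaces at hand it states that $K_2^\sigma(\B_n)$ has the Corona Property if and only if $B_2^\sigma(\B_n)$ has the \emph{Convex Poisson Property}. The latter asks, for the same data and for each finite set of points $a_j$ and weights $\theta_j\geq0$ of sum one, for a solution with $\sum_j\theta_j\|f\widetilde{k_{a_j}}\|_{B_2^\sigma}^2\leq C^2$. On the disk, Sawyer and Wick proved the Corona Property for $p\sigma<1$, the case $p=2$ being due to Nicolau and Xiao \cite{NiXi}. For $n\geq2$ they left both properties undecided for every $\sigma$. Recently Pan, Wang and Yu \cite{PWY} showed that the corona theorem fails for $H^\infty(\B_n)$, $n\geq2$. This settles the problem for large $\sigma$, since for example $K_p^\sigma(\B_2)=H^\infty(\B_2)$ when $p\sigma>2$.

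In this paper we decide the problem for all values of the parameters in higher dimensions.

\begin{theorem}
\label{main}Let $1<p<\infty$ and $\sigma>0$.
\begin{enumerate}
\item If $p\sigma<1$, or if $p\sigma=1$ and $p\geq2$, then $K_p^\sigma(\B_n)$ has the Corona Property for every $n\geq1$.
\item In all other cases, and for every $n\geq2$, there are $\varphi_1,\varphi_2\in K_p^\sigma(\B_n)$ with $\inf|\varphi|>0$ for which $\varphi\cdot f=1$ has no solution in $K_p^\sigma(\B_n)$. If $p\sigma>1$ it has no solution in $H^\infty(\B_n)$.
\end{enumerate}
\end{theorem}

The alternate Toeplitz corona theorem now gives the following.

\begin{corollary}
For $n\geq2$ and $\sigma>0$, the space $B_2^\sigma(\B_n)$ has the Convex Poisson Property if and only if $\sigma\leq\frac12$.
\end{corollary}

The most delicate part of Theorem \ref{main} is the critical line $p\sigma=1$. On it the answer changes at $p=2$, that is, at the Drury-Arveson space $H_n^2=B_2^{1/2}(\B_n)$. Kernel multipliers of $H_n^2$ need not be multipliers, by a result of Fang and Xia \cite{FaXi}, so that \cite{CoSaWi} does not apply to them. For $p<2$ we have $K_p^{1/p}\subset K_2^{1/2}$ by Proposition \ref{description} below. Hence on that part of the line bounded solutions always exist, and it is their smoothness that fails.

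For part (1) we first construct a bounded solution of the Bezout equation whose $\db$ is controlled by an arbitrarily high power of the oscillation of $\varphi$. The construction is a smooth stopping time argument, in the spirit of Varopoulos \cite{Var}, in which local solutions are exchanged without disturbing their Taylor polynomials. We correct this solution using the Koszul complex \cite{Hor} and an exponential weight. The weight follows Jones \cite{Jo}, and Berndtsson's adaptation of Jones' formula to interpolation in the ball \cite{Ber}. At the critical index we gain cancellation because the weight is a contractive multiplier of $H_n^2$.

For part (2) the closest earlier work is \cite{PWY}. There too one finds maps into a spherical shell, deformed by means of the topology of the shell, test maps transplanted along boundary curves, and an extremal choice of values. We use none of the results of \cite{PWY}. Our argument works with values rather than jets, and it keeps the data bounded in $K_p^\sigma$ down to the critical line, where Riesz products enter. It is organized around a minimal set with convex fibers; such fibered sets were used for the disk by Berndtsson and Ransford \cite{BeRa}.

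\begin{remark}
Part (2) needs two variables. We do not decide the case $n=1$, $p\sigma=1$, $p<2$.
\end{remark}

\subsection{Organization of the paper}

Section 2 collects the kernel estimates and the facts about $K_p^\sigma$ and $\db$ that we need. Section 3 constructs almost holomorphic solutions of the Bezout equation, and Section 4 proves part (1) of Theorem \ref{main}. Section 5, which depends only on Section 2, proves part (2).

\section{Preliminaries}

Write $\B=\B_n$, $\Sp=\partial\B$ and $s=p\sigma$. Let $R=\sum z_j\partial_j$ be the radial derivative and $\tau_a$ the involutive automorphism exchanging $0$ and $a$. Put $\delta(z)=1-|z|^2$ and $d\lambda=\delta^{-n-1}d\mathrm{vol}$. We fix an integer $m>n+1$ with $m(p-1)\geq4n$, and set $A=mp$.

\subsection{Kernels and Carleson densities}

Define
\begin{equation*}
d(z,w)=|1-\langle z,w\rangle|,\quad \kappa(z,w)=\frac{\delta(w)}{d(z,w)},\quad \varrho(z,w)=|\tau_w(z)|,\quad \Gamma_{\alpha,\beta}(z,w)=\frac{\delta(z)^\alpha\delta(w)^\beta}{d(z,w)^{\alpha+\beta}}.
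\end{equation*}
Omitted arguments are $(z,w)$. We have $\kappa=\Gamma_{0,1}\leq2$ and $\Gamma_{1,1}=1-\varrho^2$. We also write $\Gamma_{\alpha,\beta}b(z)=\int\Gamma_{\alpha,\beta}(z,w)b(w)d\lambda(w)$. Since $\sqrt d$ satisfies the triangle inequality, $\delta(w)d(z,\eta)\lesssim d(z,w)d(w,\eta)$, and so
\begin{equation}
\Gamma_{\alpha,\beta}(z,w)\Gamma_{\alpha,\beta}(w,\eta)\lesssim\Gamma_{\alpha,\beta}(z,\eta),\qquad\alpha,\beta\geq0.\label{submult}
\end{equation}
The estimate \cite[Proposition 1.4.10]{Rud} and the local integrability of $\varrho^{1-2n}$ give
\begin{equation}
\int\Gamma_{\alpha,\beta}\,\varrho^{1-2n}d\lambda(w)\lesssim1,\qquad\alpha>0,\ \beta>n.\label{FR}
\end{equation}

Let $S(\zeta,r)=\{z\in\B:d(z,\zeta)<r\}$ for $\zeta\in\Sp$. Denote by $\mathcal C_s$ the class of $b\geq0$ satisfying the one-box condition
\begin{equation*}
\int_{S(\zeta,r)}b\,\delta^sd\lambda\lesssim r^s,\qquad\zeta\in\Sp,\ r>0.
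\end{equation*}
Summation over dyadic annuli shows that, for any fixed $\alpha>0$, this is equivalent to the boundedness of $\Gamma_{\alpha,s}b$. In particular $\mathcal C_s\subset\mathcal C_1$ for $s\leq1$. Factoring $\Gamma_{\alpha,\beta}=\Gamma_{1,s}\Gamma_{\alpha-1,\beta-s}$ pointwise and using (\ref{submult}) and (\ref{FR}), we obtain
\begin{equation}
\Gamma_{1,s}(\Gamma_{\alpha,\beta}b)\lesssim\Gamma_{1,s}b,\qquad\alpha>n+1,\ \beta>s.\label{spread}
\end{equation}
Thus these operators $\Gamma_{\alpha,\beta}$ preserve $\mathcal C_s$.

\subsection{Kernel multipliers}

The space $B_p^\sigma$ is normed by $|f(0)|+\|\delta^{m+\sigma}R^mf\|_{L^p(\lambda)}$. Up to equivalence this norm does not depend on the large integer $m$; see \cite{ZhZh}.

\begin{lemma}
\label{GN}Let $h\in H^\infty$, $\|h\|_\infty\leq1$, $1\leq q<\infty$ and $\beta\geq0$. If $b\geq|\delta^mR^mh|^q$, then
\begin{equation*}
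\delta^j|R^jh|\lesssim(\Gamma_{mq,\beta}b)^{j/(mq)},\qquad1\leq j\leq m.
\end{equation*}
\end{lemma}

\begin{proof}
Put $L=\delta^{-1}(\Gamma_{mq,\beta}b)^{1/(mq)}$. Subharmonicity gives $|R^mh|\lesssim L^m$. Also $L(rz)\lesssim L(z)$ for $0\leq r\leq1$, because $d(z,w)\leq2d(rz,w)$. Together with Cauchy's estimate this yields $|R^mh(e^{-t}z)|\lesssim\min\{L(z),1/t\}^m$. For $j<m$, insert this bound in
\begin{equation*}
R^jh(z)=\frac1{(m-j-1)!}\int_0^\infty t^{m-j-1}R^mh(e^{-t}z)\,dt.\qedhere
\end{equation*}
\end{proof}

The first part of the next proposition is proved in \cite[Section 7.1]{SaWi} for the reproducing kernels used there. We include a proof for the kernels $\widetilde{k_a}$, which shows that the two definitions agree.

\begin{proposition}
\label{description}
\begin{enumerate}
\item $K_p^\sigma=\{h\in H^\infty:|\delta^mR^mh|^p\in\mathcal C_s\}$ with equivalent norms. Up to equivalence of norms this is a Banach algebra.
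\item $\|h\widetilde{k_a}\|_{B_p^\sigma}\approx\|h\circ\tau_a\|_{B_p^\sigma}$ uniformly in $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Evaluation at $a$ has norm $\lesssim\delta(a)^{-\sigma}$ on $B_p^\sigma$, so $\|h\|_\infty\lesssim\|h\|_{K_p^\sigma}$. Let $\|h\|_\infty\leq1$ and $b=|\delta^mR^mh|^p$. We have $|\widetilde{k_a}|^p\delta^s=\Gamma_{s,s}(a,\cdot)$ and $|R^j\widetilde{k_a}|\lesssim|\widetilde{k_a}|d(\cdot,a)^{-j}$. Lemma \ref{GN} and Young's inequality give
\begin{equation*}
\delta^{A+s}|R^m(h\widetilde{k_a})-\widetilde{k_a}R^mh|^p\leq\eps\,\Gamma_{s,s}(a,\cdot)\,\Gamma_{A,s+1}b+C_\eps\Gamma_{s,A+s}(a,\cdot).
\end{equation*}
The integral of the right side is at most $C\eps\|\Gamma_{s,s}b\|_\infty+C_\eps'$, while that of $\delta^{A+s}|\widetilde{k_a}R^mh|^p$ is $\Gamma_{s,s}b(a)$. This proves the equivalence when $b\in\mathcal C_s$. For general $h\in K_p^\sigma$, apply it to the dilates of $h$, which are averages of rotations of $h$, and use Fatou's lemma. The algebra property follows from Lemma \ref{GN}, Leibniz' rule and (\ref{spread}).

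(2) It suffices to bound the involutions $U_af=(f\circ\tau_a)\widetilde{k_a}$ uniformly on $B_p^\sigma$. They preserve $\sup\delta^\sigma|f|$, which is an equivalent norm on $B_\infty^\sigma$. They also permute the functions $\widetilde{k_w}$ up to unimodular factors, and $B_1^\sigma$ is the space of $\ell^1$ sums of these functions by the atomic decomposition in \cite{ZhZh}. The spaces $B_p^\sigma$, $1\leq p\leq\infty$, are retracts of $L^p(\lambda)$ under a single weighted Bergman projection. Interpolation finishes the proof.
\end{proof}

\subsection{Solution operators for $\db$}

Forms are always measured in the Bergman metric
\begin{equation*}
|v|_z^2=\sum G_{jk}(z)v_j\overline{v_k}=\frac{|v|^2}{\delta(z)}+\frac{|\langle v,z\rangle|^2}{\delta(z)^2}.
\end{equation*}
Since $|z-w|^2\leq2d(z,w)$, we have
\begin{equation}
|v|_w\lesssim\Gamma_{1/2,-1}(z,w)\,|v|_z.\label{metric}
\end{equation}

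\begin{lemma}
\label{dbar}For each large $M$ and $0\leq q<n$ there is a unitarily equivariant operator $T\omega(z)=\int\mathcal K_q(z,w)\omega(w)d\lambda(w)$ from $(0,q+1)$-forms to $(0,q)$-forms, such that $\db T\omega=\omega$ for every bounded continuous $\db$-closed $\omega$. Its kernel is smooth off the diagonal, and there
\begin{equation*}
|\mathcal K_q|\lesssim\Gamma_{q/2,M}\,\varrho^{1-2n},\qquad|\db_z\mathcal K_0|\lesssim\Gamma_{1/2,M}\,\varrho^{-2n}.
\end{equation*}
\end{lemma}

\begin{proof}
We use the weighted Koppelman formula of Berndtsson and Andersson \cite{BeAn}, with kernel
\begin{equation*}
\sum_{k=0}^{n-1}c_k\left(\frac{\delta(w)}{1-\langle z,w\rangle}\right)^{M+n+k}\frac{\mathsf s\wedge(d\mathsf s)^{n-1-k}\wedge(d\mathsf q)^k}{|w-z|_w^{2(n-k)}}.
\end{equation*}
Here $\mathsf q=\delta(w)^{-1}\sum\overline{w_j}\,d(w_j-z_j)$ and $\mathsf s=\sum G_{jk}(w)\overline{(w_k-z_k)}\,d(w_j-z_j)$. The kernel depends on the section $\mathsf s$ only up to a scalar factor, and $\delta(w)^2\mathsf s$ is smooth on the closed ball. The weight removes the boundary terms, and the projection term vanishes in positive degree because $\mathsf q$ is holomorphic in $z$. Thus the components of this kernel solve $\db$ for closed forms that are smooth on $\overline\B$.

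Fix $w$ and choose linear coordinates that are orthonormal for $|\cdot|_w$. In these coordinates the derivatives of $\log\delta$ at $w$ of orders $1,2,3$ are bounded independently of $w$. With $r=|w-z|_w=\varrho/\kappa\geq\varrho/2$, the coefficients of $\mathsf s$, $d\mathsf s$ and $d\mathsf q$ are $O(r)$, $O(1+r)$ and $O(1)$. Hence the coefficients of the kernel are $O(\kappa^{M+n}\varrho^{1-2n})$, and their first $z$-derivatives are $O(\kappa^{M+n}\varrho^{-2n})$. Applying (\ref{metric}) to each differential $d\overline z$ gives the stated bounds. Dilation, mollification and dominated convergence extend the identity $\db T\omega=\omega$ to bounded continuous closed forms.
\end{proof}

\section{Almost holomorphic solutions of the Bezout equation}

In this section and the next, $s\leq1$ and $\varphi=(\varphi_1,\ldots,\varphi_N)$ satisfies $\|\varphi\|_{K_p^\sigma}\leq1$. After multiplication by a constant we may assume $c\leq|\varphi|\leq1$. Constants depend only on $n,p,\sigma,N$ and $c$.

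\subsection{Exchanging local solutions}

The following lemma attaches a local solution of $\xi\cdot g=1$ to each finite path $x_0,\ldots,x_l$. Its point is that the bounds do not depend on the length of the path.

\begin{lemma}
\label{exchange}Let $k\geq1$. There are $\rho>0$, a neighbourhood $X'$ of $\{x\in\C^N:c\leq|x|\leq1\}$, and smooth $\C^N$-valued functions $g_l(\xi;x_0,\ldots,x_l)$, $l\geq0$, defined for $\xi\in\C^N$ and $x_i\in X'$, such that:
\begin{enumerate}
\item every partial derivative of $g_l$ of order $r\geq0$ is bounded by a constant $C_r$ independent of $l$;
\item for $|\xi-x_l|<2\rho$, the function $g_l$ is holomorphic in $\xi$ and $\xi\cdot g_l=1$;
\item if $|x_l-x_{l-1}|<\rho$, then $g_l-g_{l-1}=O(|\xi-x_l|^{k+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=c/20$. Choose finitely many points $a$ with $c\leq|a|\leq1$, and smooth functions $\chi_a\geq0$ supported in $\{|x-a|\leq\rho\}$, whose sum is $1$ on a neighbourhood $X'$ of the shell. Choose smooth $\theta_a,\psi_a$ with values in $[0,1]$ such that $\theta_a=1$ for $|x-a|\leq2\rho$ and $\theta_a=0$ for $|x-a|\geq3\rho$, while $\psi_a=1$ for $|x-a|\leq5\rho$ and $\psi_a=0$ for $|x-a|\geq6\rho$. For a large $\Lambda$ put
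\begin{equation*}
e_a(\xi)=\exp\Lambda\left(\langle\xi,a\rangle-\tfrac12|a|^2\right),\qquad\text{so that}\quad|e_a(\xi)|=\exp\tfrac\Lambda2\left(|\xi|^2-|\xi-a|^2\right).
\end{equation*}
Let $\mathcal V_a$ be the space of bounded holomorphic maps $P:\{|\xi-a|<8\rho\}\to\C^N$ for which $\xi\cdot P(\xi)$ is a constant $t(P)$. Note that $|\langle\xi,a\rangle|\geq c^2/2$ on this ball.

Suppose that $|x-a|\geq2\rho$ and $|x-a'|\leq\rho$. Define $\mathsf S=\mathsf S_{a,a',x}:\mathcal V_a\to\mathcal V_{a'}$ by
\begin{equation*}
\mathsf SP=J+(t(P)-\xi\cdot J)\frac{\overline{a'}}{\langle\xi,a'\rangle},\qquad J=\psi_a(x)\,e_{a'}\operatorname{Tay}_x^k(P/e_{a'}).
\end{equation*}
Here $\operatorname{Tay}_x^k$ is the Taylor polynomial of degree $k$ at $x$, and $J=0$ if $\psi_a(x)=0$. Then $t(\mathsf SP)=t(P)$. If $\psi_a(x)=1$, then $\mathsf SP-P=O(|\xi-x|^{k+1})$. Write $P/e_{a'}=(P/e_a)(e_a/e_{a'})$. Since $|e_a(x)/e_{a'}(x)|\leq e^{-3\Lambda\rho^2/2}$, Cauchy's estimates give
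\begin{equation*}
\|\mathsf SP/e_{a'}\|_\infty\leq C\Lambda^ke^{-3\Lambda\rho^2/2}\|P/e_a\|_\infty+C_\Lambda|t(P)|,
\end{equation*}
with $C$ independent of $\Lambda$. Fix $\Lambda$ so that the first coefficient is at most $\frac12$, and norm $\mathcal V_a$ by $\max\{\|P/e_a\|_\infty,2C_\Lambda|t(P)|\}$. Each $\mathsf S$ is now a contraction.

On the $\ell^1$ direct sum $\mathcal V$ of the spaces $\mathcal V_a$, define linear maps by
\begin{equation*}
\mathsf A(x)P=\theta_a(x)P+(1-\theta_a(x))\sum_{a'}\chi_{a'}(x)\mathsf S_{a,a',x}P,\qquad\mathsf e(\xi)P=\psi_a(\xi)P(\xi),\qquad P\in\mathcal V_a.
\end{equation*}
Both are smooth in the operator norm, with bounded derivatives. For $x\in X'$ the operator $\mathsf A(x)$ is a contraction and preserves the functional $t$, extended linearly to $\mathcal V$. Its range involves only those $a$ with $|x-a|\leq3\rho$. Fix $P_*\in\mathcal V$ with $t(P_*)=1$ and put
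\begin{equation*}
g_l=\mathsf e(\xi)\mathsf A(x_l)\cdots\mathsf A(x_0)P_*.
\end{equation*}
Each variable occurs in just one factor, and the undifferentiated factors $\mathsf A(x_i)$ are contractions. This gives (1). If $|\xi-x_l|<2\rho$, all the cutoffs $\psi_a(\xi)$ that occur equal $1$, which gives (2). In the situation of (3), every $a$ occurring just before or just after the last step is within $4\rho$ of $x_l$. Thus $\psi_a=1$ near $x_l$, and (3) follows from the corresponding property of $\mathsf S$.
\end{proof}

\subsection{Majorants}

By Proposition \ref{description}, the function $b=\delta^A(1+|R^m\varphi|^p)$ lies in $\mathcal C_s\subset\mathcal C_1$. Define $\Phi,\Psi,L,L_0$ by
\begin{equation*}
\Phi=\Gamma_{1/4,n+5}b,\qquad\Psi=\Gamma_{n,1}b,\qquad(\delta L)^A=\Gamma_{A,1}b,\qquad(\delta L_0)^A=\Gamma_{A,n+5}b.
\end{equation*}
From the definitions and Lemma \ref{GN},
\begin{equation}
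1\lesssim L_0\lesssim L,\qquad(\delta L_0)^A\lesssim\Phi\lesssim1,\qquad(\delta L)^A\lesssim\Psi\lesssim1,\qquad|R^j\varphi|\lesssim L_0^j\quad(0\leq j\leq m).\label{majorants}
\end{equation}
By (\ref{spread}) we have $(\delta L_0)^A\in\mathcal C_s$. If $s<1$, then also $(\delta L)^A\in\mathcal C_s$. From (\ref{submult}),
\begin{equation}
\Gamma_{1/4,n+5}(z,w)\Phi(w)\lesssim\Phi(z),\qquad L(z)+L(w)\lesssim\widetilde L\equiv\kappa(z,w)^{-2}L(z).\label{tempered}
\end{equation}

Let $\D$ be the Lie derivative along the rotations $z\mapsto e^{i\theta}z$. It equals $iR$ on holomorphic functions, and it commutes with the operators of Lemma \ref{dbar}.

\begin{definition}
Among functions and forms whose derivatives $\D^j$, $0\leq j\leq m$, are continuous, we single out two classes.
\begin{enumerate}
\item $\mathcal M$ is the Banach space of forms with $|\D^j\omega|\lesssim\Phi L^j$ for $0\leq j\leq m$.
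\item $\mathcal A$ is the algebra of bounded functions $u$ such that $\delta^j|\D^ju|\lesssim W^{j/A}$ for $1\leq j\leq m$ and some $W\in\mathcal C_s$.
\end{enumerate}
\end{definition}

By Proposition \ref{description}, the holomorphic members of $\mathcal A$ belong to $K_p^\sigma$.

\subsection{The almost holomorphic solution}

\begin{proposition}
\label{almost}There is $g\in C^{m+1}(\B;\C^N)$ such that $\varphi\cdot g=1$, $|\D^jg|\lesssim L_0^j$ for $0\leq j\leq m$, and $\db g\in\mathcal M$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{exchange} with $k\geq A+2m$. Put $r_i=1-2^{-i}$ and $x_i(z)=\varphi(r_iz)$, so that $x_0$ is constant. Define
\begin{equation*}
g^{(l)}(z)=g_l(\varphi(z);x_0(z),\ldots,x_l(z)),\qquad o_i=\min\Big\{1,\sum_{l\geq i-1}|\varphi-x_l|\Big\},\quad i\geq1.
\end{equation*}
By (1), (3) and Taylor's formula, each partial derivative of $g_l-g_{l-1}$ of order at most $m+1$ is $O((|\xi-x_l|+|\xi-x_{l-1}|)^{k-m})$. On compact subsets of $\B$ we have $\varphi-x_l=O(2^{-l})$. Hence $g^{(l)}$ converges locally in $C^{m+1}$ to a function $g$, and $\varphi\cdot g=1$ by (2).

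Since $g_{i-1}$ does not depend on $x_i$, telescoping shows that a partial derivative of $g_l$ of order at most $m+1$ which involves $x_i$ or $\overline{x_i}$ is $O(o_i^{A+m})$ at the point in question. A derivative involving the indices $i_0,\ldots,i_r$, where $r\leq m$, is therefore
\begin{equation}
O(o_{i_0}^A\,o_{i_1}\cdots o_{i_r}).\label{partials}
\end{equation}

Next we estimate $o_i$. By (\ref{majorants}) and $L_0(rz)\lesssim L_0(z)$, we have $|x_l-x_{l-1}|\lesssim2^{-l}L_0(r_lz)$. Thus $o_i\lesssim\min\{1,2^{-i}L_0\}$. Also $|R^jx_i|\lesssim\min\{2^i,L_0\}^j$, and so
\begin{equation}
\sum_io_i|R^jx_i|\lesssim L_0^j,\qquad1\leq j\leq m.\label{sum1}
\end{equation}
Put $y_l=2^l\delta(z)$. Since $d(z,r_lz)\approx\delta(r_lz)\approx\delta(z)+2^{-l}$, the inequalities (\ref{majorants}) and (\ref{tempered}) give
\begin{equation*}
\left(2^{-l}L_0(r_lz)\right)^A\lesssim(1+y_l)^{-A}(1+y_l^{-1})^{1/4}\Phi(z)\lesssim y_l^{-1/4}\Phi(z).
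\end{equation*}
Summing geometric series, we get $o_i^A\lesssim y_i^{-1/4}\Phi$. Cauchy's estimate at $r_iz$ and (\ref{metric}) give $|\partial R^jx_i|\lesssim\min\{1,y_i^{1/2}\}L_0^j$. Consequently
\begin{equation}
\sum_io_i^A|\partial R^jx_i|\lesssim\Phi L_0^j,\qquad0\leq j\leq m.\label{sum2}
\end{equation}

The chain rule, with (\ref{majorants}), (\ref{partials}) and (\ref{sum1}), gives $|\D^jg^{(l)}|\lesssim L_0^j$. On a compact set and for large $l$, property (2) gives
\begin{equation*}
\db g^{(l)}=\sum_{i=1}^l\frac{\partial g_l}{\partial\overline{x_i}}\cdot\overline{\partial x_i}.
\end{equation*}
Apply $\D^j$, use (\ref{partials}) with $i_0=i$, and sum by (\ref{sum1}) and (\ref{sum2}). The result is $|\D^j\db g^{(l)}|\lesssim\Phi L_0^j$, with a constant independent of $l$ and of the compact set. Now let $l\to\infty$.
\end{proof}

\section{The corona theorem up to the critical line}

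\subsection{A Jones weight}

Let $d\nu=b\,\delta\,d\lambda$, so that $\nu\{\eta:d(z,\eta)\leq r\}\lesssim r$ for all $z$ and $r$. Define
\begin{equation*}
V(z,w)=\int\frac{(1-\langle z,w\rangle)\,\kappa(\eta,w)^n}{(1-\langle z,\eta\rangle)(1-\langle\eta,w\rangle)}d\nu(\eta),\qquad U(z,t)=\int_{\delta(\eta)\leq t}\kappa(z,\eta)^{n+4}b(\eta)d\lambda(\eta).
\end{equation*}

\begin{lemma}
\label{weight}The function $V$ is holomorphic in $z$ and has the following properties.
\begin{enumerate}
\item $\re V(z,w)\gtrsim\kappa^{n+2}U(z,\delta(w))$ and $0\leq V(w,w)\lesssim\Psi(w)$.
\item For $t\geq0$, the function $e^{-tV(\cdot,w)}$ is a contractive multiplier of $H_n^2$.
\item If $1\leq j=j_1+j_2\leq m$, then $|\D_z^{j_1}\D_w^{j_2}V|\lesssim\widetilde L^j$. If $j_2\geq1$, this derivative is also $\lesssim\delta(w)^{-1/2}\widetilde L^{j-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 2.2.2]{Rud},
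\begin{equation*}
V(z,w)=\int H\,\kappa(\eta,w)^nb(\eta)d\lambda(\eta),\qquad H=\frac{\delta(\tau_w\eta)}{1-\langle\tau_wz,\tau_w\eta\rangle}.
\end{equation*}
We have $\re(1/H)\geq\frac12$, so $\re H\geq\frac12|H|^2$. Also $|H|=\kappa(z,\eta)d(z,w)/d(\eta,w)\geq\frac12\kappa(z,\eta)\kappa(\eta,w)$. If $\delta(\eta)\leq\delta(w)$, the triangle inequality for $\sqrt d$ gives $\kappa(\eta,w)\geq\frac18\kappa(z,w)\kappa(z,\eta)$. This proves the first assertion in (1). The second holds because $V(w,w)=\Gamma_{n+1,1}b(w)$.

Part (2) is the positivity of Herglotz transforms observed in \cite{McPu}. For $|\eta'|<1$, multiplication by $\langle\cdot,\eta'\rangle$ is a strict contraction on $H_n^2$, and automorphisms preserve multiplier norms. So multiplication by $H$ has nonnegative real part. The same is true for an integral of these functions over a compact set of $\eta$, and (2) follows for such an integral. Pointwise limits of contractive multipliers are contractive multipliers, which gives the general case.

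For (3) put $d_1=d(z,\eta)$, $d_2=d(w,\eta)$ and $d_0=\min\{d_1,d_2\}$. Since $d(z,w)\lesssim\max\{d_1,d_2\}$, the differentiated integrand is $O(d_0^{-1}d_1^{-j_1}d_2^{-j_2})$. This is $O(d_0^{-1-j})$, and it is $O(\delta(w)^{-1/2}d_0^{-1/2-j})$ if $j_2\geq1$. It remains to note that
\begin{equation*}
\int d(z,\eta)^{-1-\alpha}d\nu(\eta)\lesssim L(z)^\alpha,\qquad0<\alpha\leq A.
\end{equation*}
Indeed, where $d\leq1/L(z)$ we use $L(z)^A=\int d^{-1-A}d\nu$, and elsewhere we use the one-box condition.
\end{proof}

\begin{lemma}
\label{Jones}For each $c'>0$,
\begin{equation*}
\sup_z\int\exp\left(-c'\kappa^{n+2}U(z,\delta(w))\right)\kappa^{4n+9}\,\Phi(w)\,d\lambda(w)\leq C(c').
\end{equation*}
\end{lemma}

\begin{proof}
Fix $z$. Let $\Omega_j=\{2^{-j-1}<\delta\leq2^{-j}\}$, $c_j=\int_{\Omega_j}\kappa(z,\eta)^{n+4}b\,d\lambda$ and $U_j=\sum_{i\geq j}c_i$. The one-box condition gives $c_j\lesssim1$. For $w\in\Omega_j$, the exponential times $\kappa^{2n+4}$ is therefore $\lesssim(1+U_j)^{-2}$. If $\eta\in\Omega_i$, then $\Gamma_{1/4,1}(w,\eta)\lesssim2^{-|i-j|/4}$. Hence (\ref{submult}) gives
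\begin{equation*}
\kappa^{n+4}\Phi(w)\lesssim\sum_i2^{-|i-j|/4}c_i,\qquad w\in\Omega_j.
\end{equation*}
Finally $\int_{\Omega_j}\kappa^{n+1}d\lambda(w)\lesssim1$ and $1+U_i\lesssim(1+|i-j|)(1+U_j)$. The integral is thus at most a constant times
\begin{equation*}
\sum_{i,j}\frac{2^{-|i-j|/4}c_i}{(1+U_j)^2}\lesssim\sum_i\frac{U_i-U_{i+1}}{(1+U_i)^2}\leq\int_0^\infty\frac{dx}{(1+x)^2}.\qedhere
\end{equation*}
\end{proof}

In the next lemma and in the following proof we test bounded functions on a box $S=S(\zeta,r)$ with $r\leq1$. We then write $S'=S(\zeta,8r)$ and $a=(1-r)\zeta$. For $z\in S$ we have $\kappa(z,a)\approx1$, and $d(z,w)\approx d(a,w)$ whenever $w\notin S'$.

\begin{lemma}
\label{product}We have $\Phi^{8n}\lesssim\Psi$ and $\Phi\Psi\in\mathcal C_1$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\Phi^{8n}\lesssim(\Gamma_{1/8,1}b)^{8n-1}\Gamma_{n+1/8,1}b\lesssim\Psi$. For the second assertion consider
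\begin{equation*}
\int\Gamma_{1/4,n+5}(z,\eta)\Gamma_{n,1}(z,w)\delta(z)d\lambda(z)=\delta(\eta)^{n+5}\delta(w)\int\frac{\delta(z)^{1/4}\,d\mathrm{vol}(z)}{d(z,\eta)^{n+5+1/4}d(z,w)^{n+1}}.
\end{equation*}
The region $d(z,w)\leq\frac14d(\eta,w)$ contributes $O(d(\eta,w)^{-n-5})$ to the last integral. Its complement contributes $O(d(\eta,w)^{-n-1}\delta(\eta)^{-4})$. So the whole expression is $\lesssim\delta(\eta)\Gamma_{n,1}(\eta,w)$. Integration against $b(w)d\lambda(w)$ gives
\begin{equation*}
I(\eta)\equiv\int\Gamma_{1/4,n+5}(z,\eta)\Psi(z)\delta(z)d\lambda(z)\lesssim\delta(\eta).
\end{equation*}
For $z\in S$ and $\eta\notin S'$ we have $\Gamma_{1/4,n+5}(z,\eta)\approx\Gamma_{1/4,n+5}(z,a)\Gamma_{1/4,n+5}(a,\eta)$. Therefore
\begin{equation*}
\int_S\Phi\Psi\delta\,d\lambda\lesssim\int_{S'}Ib\,d\lambda+\Phi(a)I(a)\lesssim r.\qedhere
\end{equation*}
\end{proof}

\subsection{Bounded solutions of the $\db$-equation}

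\begin{theorem}
\label{bounded}Suppose that $s<1$, or that $s=1$ and $p\geq2$. Let $\omega\in\mathcal M$ be a $\db$-closed $(0,q+1)$-form. Then $\db u=\omega$ has a solution $u\in\mathcal M$ if $q\geq1$, and a solution $u\in\mathcal A$ if $q=0$. The bounds for $u$ depend only on the norm of $\omega$ and the fixed parameters.
\end{theorem}

\begin{proof}
Use Lemma \ref{dbar} with $M\geq2m+4n+9$. If $q\geq1$, take $u=T\omega$. Then $\D^ju=T\D^j\omega$, and (\ref{tempered}) and (\ref{FR}) give
\begin{equation*}
|\D^ju|\lesssim\Phi L^j\int\Gamma_{1/4,M-2m-n-5}\,\varrho^{1-2n}d\lambda(w)\lesssim\Phi L^j.
\end{equation*}
From now on $q=0$.

\emph{Step 1: a weighted solution operator.} For $0<\eps\leq1$ put
\begin{equation*}
E(z,w)=e^{\eps V(w,w)-\eps V(z,w)},\qquad T_E\omega=\int E\,\mathcal K_0\,\omega\,d\lambda,\qquad\mathcal R\omega=\int(E-1)(\db_z\mathcal K_0)\,\omega\,d\lambda.
\end{equation*}
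The function $E$ is bounded, holomorphic in $z$, and equal to $1$ on the diagonal. The singularity of $(E-1)\mathcal K_0$ is therefore $O(|z-w|^{2-2n})$, and $\db(T_E\omega-T\omega)=\mathcal R\omega$ in the sense of distributions. In particular $\mathcal R\omega$ is closed.

With $\D=\D_z+\D_w$, we claim that
\begin{equation}
|\D^j(E-1)|\lesssim\eps^{1/8}\varrho\,\Gamma_{1,1}^{-1/8}\,\widetilde L^j,\qquad0\leq j\leq m.\label{Esmall}
\end{equation}
Since $\re V\geq0$, the Schwarz lemma gives $|V(z,w)-V(w,w)|\lesssim\varrho/\Gamma_{1,1}$. Thus $|E-1|\lesssim\min\{1,\eps\varrho/\Gamma_{1,1}\}$, which proves the case $j=0$. For $j\geq1$, the function $\D^j(V(z,w)-V(w,w))$ is holomorphic in $z$, vanishes at $z=w$, and is $O(\widetilde L^j)$. As $\widetilde L\approx L(w)$ for $\varrho\leq\frac12$, it is $O(\varrho\widetilde L^j)$. The chain rule completes the proof of (\ref{Esmall}).

Rotating $z$ and $w$ together leaves $\mathcal K_0$ and $\db_z\mathcal K_0$ unchanged. So when $\D$ is applied to $\mathcal R\omega$ or $T_E\omega$, it falls only on $E$ and $\omega$. By (\ref{Esmall}), (\ref{tempered}) and (\ref{FR}),
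\begin{equation*}
|\D^j\mathcal R\omega|\lesssim\eps^{1/8}\|\omega\|_{\mathcal M}\,\Phi L^j\int\Gamma_{1/8,M-2m-n-6}\,\varrho^{1-2n}d\lambda(w)\lesssim\eps^{1/8}\|\omega\|_{\mathcal M}\,\Phi L^j.
\end{equation*}
Fix $\eps$ so that $\mathcal R$ has norm at most $\frac12$ on the closed $(0,1)$-forms in $\mathcal M$. Put $\omega'=(I+\mathcal R)^{-1}\omega$ and $u=T_E\omega'$. Then $\db u=\omega'+\mathcal R\omega'=\omega$.

\emph{Step 2: boundedness, and the case $s<1$.} Define
\begin{equation*}
G_w=e^{-\eps V(\cdot,w)/(m+1)},\qquad d\mu_z(w)=|G_w(z)|\,\kappa^{4n+9}\,\Phi(w)\,d\lambda(w).
\end{equation*}
By Lemmas \ref{weight} and \ref{Jones}, the measures $\mu_z$ have uniformly bounded mass. Also $|\D^jE|\lesssim|G_w|\widetilde L^j$. In the integral for $\D^ju$, the region $\varrho\leq\frac12$ contributes $O(\Phi L^j)$, and its complement contributes $O(L^j\|\mu_z\|)$. Hence $|\D^ju|\lesssim L^j$ for $0\leq j\leq m$. If $s<1$, then $(\delta L)^A\in\mathcal C_s$, and so $u\in\mathcal A$.

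\emph{Step 3: the case $s=1$, $p\geq2$.} Let $1\leq j\leq m$ and expand $\D^ju$. Consider a term in which some derivative falls on $\omega'$, or on the variable $w$ in $E$. By Lemma \ref{weight}(3) and $L(w)\lesssim1/\delta(w)$, its integrand is $O(\delta(w)^{-1/2}\widetilde L^{j-1/2}|\mathcal K_0|\Phi(w))$. Since $(\delta(z)/\delta(w))^{1/2}=\Gamma_{1/2,-1/2}$, the estimates (\ref{tempered}) and (\ref{FR}) show that it contributes $O(\Phi(\delta L)^{j-1/2})$ to $\delta^j|\D^ju|$. The region $\varrho\leq\frac12$ contributes no more. Because $2(A-j)\geq8n$, Lemma \ref{product} gives
\begin{equation*}
\left(\Phi(\delta L)^{j-1/2}\right)^{A/j}\lesssim(\Phi\Psi)^{1-\frac1{2j}}\left(\Phi^{2(A-j)+1}\right)^{\frac1{2j}}\lesssim\Phi\Psi\in\mathcal C_1.
\end{equation*}

There remains the integral of $(\D_z^jE)\mathcal K_0\omega'$ over $\varrho>\frac12$. Put $H_w=\Gamma_{2m,2}(|\delta^mR^mG_w|^2)$. We claim that
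\begin{equation}
H_w\lesssim1,\qquad\Gamma_{1,1}H_w\lesssim1,\qquad\Gamma_{1,1}H_w(w)\lesssim\Psi(w).\label{cancel}
\end{equation}
Let $\mathbf k_y(z)=\delta(y)^{1/2}/(1-\langle z,y\rangle)$. If $F=h\mathbf k_y$, then $|\mathbf k_yR^mh|\lesssim|R^mF|+\delta^{-1}\sum_{i<m}|R^iF|$. Since $2m-1>n$, it follows that
\begin{equation*}
\Gamma_{1,1}(|\delta^mR^mh|^2)(y)=\int|\mathbf k_yR^mh|^2\delta^{2m+1}d\lambda\lesssim\|h\mathbf k_y\|_{H_n^2}^2.
\end{equation*}
Take $h=1-G_w$. By Lemma \ref{weight}(2), the last quantity is at most $2-2\re G_w(y)$. This is at most $4$ for all $y$, and it is $\lesssim V(w,w)\lesssim\Psi(w)$ for $y=w$. Now $\Gamma_{2m,2}\lesssim\Gamma_{1,1}$ and (\ref{spread}) give (\ref{cancel}).

Since $E=e^{\eps V(w,w)}G_w^{m+1}$, Leibniz' rule and Lemma \ref{GN} give $\delta^j|\D_z^jE|\lesssim|G_w|H_w^{j/(2m)}$. By H\"older's inequality, the remaining contribution to $\delta^j|\D^ju|$ is
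\begin{equation*}
\lesssim\int H_w(z)^{j/(2m)}d\mu_z(w)\lesssim W(z)^{j/(2m)},\qquad W(z)\equiv\int H_w(z)d\mu_z(w).
\end{equation*}
As $W$ is bounded and $p\geq2$, this is $\lesssim W^{j/A}$.

It remains to show that $\int_SW\delta\,d\lambda\lesssim r$. We have $\kappa^2\delta(z)=\delta(w)\Gamma_{1,1}(w,z)$. So by (\ref{cancel}) and Lemma \ref{product}, the points $w\in S'$ contribute at most a constant times $\int_{S'}\Phi\Psi\delta\,d\lambda\lesssim r$. For $w\notin S'$ and $z\in S$ we have $\kappa(z,w)\approx\kappa(a,w)$, and $U(z,t)\gtrsim U(a,t)$ by (\ref{submult}). Hence
\begin{equation*}
|G_w(z)|\leq\exp\left(-c'\kappa(a,w)^{n+2}U(a,\delta(w))\right).
\end{equation*}
By (\ref{cancel}), $\int_SH_w\delta\,d\lambda\lesssim r$ uniformly in $w$. Lemma \ref{Jones}, applied at the point $a$, shows that these $w$ also contribute $O(r)$. Thus $u\in\mathcal A$.
\end{proof}

\subsection{The Koszul complex}

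\begin{proof}[Proof of Theorem \protect\ref{main}(1)]
We work in the exterior algebra generated by $d\overline{z_1},\ldots,d\overline{z_n}$ and a basis $e_1,\ldots,e_N$ of $\C^N$. Let $\iota$ be the antiderivation with $\iota e_j=\varphi_j$ and $\iota\,d\overline{z_j}=0$. Then $\iota^2=0$ and $\iota\db=-\db\iota$. Take $g$ from Proposition \ref{almost}, regarded as a combination of the $e_j$, and let $\eta=\db g$. We have $\iota(g\wedge\eta^q)=\eta^q$ and $\db(g\wedge\eta^q)=\eta^{q+1}$. The space $\mathcal M$ is stable under wedge products, and under multiplication by the components of $g$ and $\varphi$.

Put $\omega_n=g\wedge\eta^n$. Suppose that $\omega_{q+1}\in\mathcal M$ is closed and that $\iota\omega_{q+1}=\eta^{q+1}$. Solve $\db u_q=\omega_{q+1}$ by Theorem \ref{bounded}, and set $\omega_q=g\wedge\eta^q+\iota u_q$. Then $\db\omega_q=0$ and $\iota\omega_q=\eta^q$, and $\omega_q\in\mathcal M$ if $q\geq1$. At the last stage, $f=\omega_0=g+\iota u_0$ is holomorphic and $\varphi\cdot f=1$. The components of $g$, $\varphi$ and $u_0$ lie in $\mathcal A$, hence so do those of $f$. Thus $\|f\|_{K_p^\sigma}\leq C(n,p,\sigma,N,c)$.
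\end{proof}

\section{Failure of the Corona Property}

In this section either $s>1$, or $s=1$ and $p<2$. Until the last paragraph of the proof we take $n=2$. A \emph{disk} is a nonempty intersection of $\B$ with an affine complex line, and $\Delta$ is the disk $z_2=0$. Let $\Hol$ denote the functions holomorphic near $\overline\B$. Put
\begin{equation*}
[f]_a=\|\delta^{m+\sigma}R^m(f\circ\tau_a)\|_{L^p(\lambda)},\qquad[f]=\sup_a[f]_a.
\end{equation*}
Then $[f\circ\gamma]_a=[f]_{\gamma(a)}$ for every automorphism $\gamma$, and $\|f\|_{K_p^\sigma}\approx\|f\|_\infty+[f]$ by Proposition \ref{description}. Our data will be taken from the M\"obius invariant class
\begin{equation*}
\F=\{F\in\Hol^2:F(\overline\B)\subset X,\ [F]<1\},\qquad X=\{x\in\C^2:1<|x|<2\}.
\end{equation*}
Solutions will be measured by $\|g\|_*=\|g\|_\infty$ if $s>1$, and by $\|g\|_*=\|g\|_\infty+[g]$ if $s=1$. The main step is the following.

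\begin{theorem}
\label{nobound}There is no constant $C_0$ such that $F\cdot g=1$ has a holomorphic solution with $\|g\|_*\leq C_0$ for every $F\in\F$.
\end{theorem}

\subsection{Modifying the data near the sphere}

If $f\in\Hol$ and $0<\eps<\min\{\frac12,\sigma\}$, then $|R^m((f-f(a))\widetilde{k_a})|\leq C_f|\widetilde{k_a}|d(\cdot,a)^{\eps-m}$. By Proposition \ref{description}(2) and (\ref{FR}), $[f]_a=O(\delta(a)^\eps)$. Consequently, whenever $[u_j]_a\to0$ locally uniformly in $a$,
\begin{equation}
\limsup_j[f+u_j]\leq\max\Big\{[f],\limsup_j[u_j]\Big\}.\label{maximum}
\end{equation}

Fix an integer $M>A+3s$, and put $k=2M+2$. Let $Q\geq1$. We call a finite set $\E\subset\{\delta=t\}$ \emph{$Q$-sparse} if, for every $z\in\overline\B$, its points $v_0,v_1,\ldots$, listed by increasing $d(z,\cdot)$, satisfy $d(z,v_j)\geq c_0jQt$. Here $c_0$ is a small absolute constant. By the triangle inequality for $\sqrt d$, a $Qt$-separated subset of the circle $\Delta\cap\{\delta=t\}$ is $Q$-sparse.

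\begin{lemma}
\label{bump}Let $\E$ be $Q$-sparse and $\E'\subset\E$. Suppose that $u\in\Hol$ and
\begin{equation*}
|R^ju(z)|\leq t^{-j}\sum_{v\in\E'}\kappa(z,v)^M,\qquad0\leq j\leq m.
\end{equation*}
Then $\|u\|_\infty+[u]\lesssim1$ and $[u]_a^p\lesssim\delta(a)^{-2s}t^s\#\E$. If $\E'$ omits the point of $\E$ nearest to $a$, then $|u(a)|+[u]_a^p\lesssim1/Q$.
\end{lemma}

\begin{proof}
The bounds for $|u|$ follow from sparseness. We also have $d(a,v_j)\gtrsim t+\delta(a)+jQt$ and $s\geq1$. So the other assertions follow from
\begin{equation*}
[u]_a^p\lesssim\|u\widetilde{k_a}\|_{B_p^\sigma}^p\lesssim\sum_{v\in\E'}\left(\frac{t(t+\delta(a))}{d(a,v)^2}\right)^s.
\end{equation*}
To prove this, note that $(\sum\kappa^M)^p\lesssim\sum\kappa^M$. The value at the origin thus contributes $O(t^M\delta(a)^s\#\E')$. The rest is dominated by the sum over $v\in\E'$ of
\begin{equation*}
\int\left(\frac{\delta(z)}t+\frac{\delta(z)}{d(z,a)}\right)^A\kappa(z,v)^M\,\Gamma_{s,s}(a,z)\,d\lambda(z).
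\end{equation*}
Now use $d(a,v)\kappa(z,v)\lesssim t+d(z,a)$. Where $d(z,a)\geq t$, the integrand is
\begin{equation*}
\lesssim\left(t\delta(a)/d(a,v)^2\right)^s\,\Gamma_{M-A-3s,A+s}(v,z).
\end{equation*}
Elsewhere it is $\lesssim(t/d(a,v))^{2s}\Gamma_{s,A+s}(a,z)$. In both cases (\ref{FR}) applies.
\end{proof}

Let $Z\subset\Sp$ be compact. We say that a sequence $u_t\in\Hol$, indexed by numbers $t\to0$, \emph{concentrates on $Z$} with constant $C_1$ if
\begin{equation*}
|R^ju_t(z)|\leq C_1t^{-j}\sum_{v\in\E_t}\kappa(z,v)^{M+1},\qquad0\leq j\leq m,
\end{equation*}
where $\E_t\subset\sqrt{1-t}\,Z$ is $1$-sparse and $t^s\#\E_t\to0$. Then $u_t\to0$ uniformly outside every neighbourhood of $Z$, and $[u_t]_a\to0$ locally uniformly.

\begin{lemma}
\label{insert}In this situation there is $c_1>0$, depending only on $C_1$ and the fixed parameters, with the following property. If $F\in\F$, $h\in\Hol^2$ and $\max_Z|h|<c_1\operatorname{dist}(F(Z),\partial X)$, then $F+hu_t\in\F$ for small $t$.
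\end{lemma}

\begin{proof}
Since $|h(z)-h(v)|\leq C_hd(z,v)^{1/2}$, we have $|h(z)|\kappa(z,v)\leq2\max_Z|h|+O(\sqrt t)$. A derivative falling on $h$ gains a factor $t$. Thus $hu_t$ satisfies the hypothesis of Lemma \ref{bump} up to the factor $CC_1\max_Z|h|+o(1)$. This controls the range of $F+hu_t$ near $Z$, and away from $Z$ the perturbation tends to zero. The seminorm is controlled by (\ref{maximum}).
\end{proof}

\subsection{Small dominating sets}

The next lemma is where the restriction $p<2$ on the critical line is used.

\begin{lemma}
\label{dominate}Given $Q\geq1$ and $C,\eps>0$, there are a sequence $t\to0$ and $Q$-sparse sets $\E_t\subset\Delta\cap\{\delta=t\}$ with $t^s\#\E_t\to0$, such that the following holds. If $h$ is holomorphic, $\|h\|_*\leq C$, $\re h\geq0$ on $\Delta$ and $\re h(0)\leq\eps$, then $\min_{\E_t}\re h\leq C_Q\eps$. The constant $C_Q$ depends only on $Q$.
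\end{lemma}

\begin{proof}
If $s>1$, take a maximal $Qt$-separated subset of the circle $\Delta\cap\{\delta=t\}$, and use the mean value property and Harnack's inequality.

Let $s=1$ and $p<2$. Fix $0<\eta<\frac1{32}$ and an integer $l\geq p'$. For large $J$ put $y=(\eta J)^{-1/2}$ and $N_j=(4l)^j$, and define
\begin{equation*}
P_j=\prod_{i=1}^j(1+y\cos N_i\theta),\qquad Z=\Big\{e^{i\theta}:\sum_{j=1}^J\cos N_j\theta\geq\frac{Jy}4\Big\}.
\end{equation*}
Integrals are taken with respect to $d\theta/2\pi$. The cosines are uncorrelated both for this measure and for the probability measure with density $P_J$. Their means are $0$ and $y/2$ respectively. Chebyshev's inequality gives $|Z|\leq8\eta$ and $\int_ZP_J\geq1-16\eta\geq\frac12$. By lacunarity,
\begin{equation*}
\|P_j\|_{p'}^l\leq\int P_j^l=\Big(\int(1+y\cos\theta)^l\Big)^j\leq e^{C_l/\eta},\qquad j\leq J.
\end{equation*}

Write $h_r(\theta)=h(re^{i\theta},0)$ and $\beta_j=N_j^{-m}\|(R^mh)_{1-1/N_j}\|_p$. By subharmonicity, restriction to $\Delta$ is bounded on $B_p^{1/p}$, and so $\sum\beta_j^p\lesssim C^p$. The spectrum of $P_{j-1}e^{iN_j\theta}$ lies in $[N_j/2,2N_j]$. On this interval the Fourier coefficients of $h_r$ are obtained from those of $N_j^{-m}(R^mh)_{r(1-1/N_j)}$ by a smooth Fourier multiplier, uniformly bounded on $L^p$. Hence for all $r<1$,
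\begin{equation*}
\Big|\int h_rP_J-h(0)\Big|=\frac y2\Big|\sum_{j=1}^J\int h_rP_{j-1}e^{-iN_j\theta}\Big|\leq C_\eta\,y\sum_{j=1}^J\beta_j\leq C_\eta'\,C\,J^{\frac1{p'}-\frac12}.
\end{equation*}
Since $p'>2$, we can fix $J$ so that this is at most $\eps$. Then $\min_Z\re h_r\leq4\eps$ for every $r$.

Let $\E_t$ be a maximal $Qt$-separated subset of $\sqrt{1-t}\,Z\times\{0\}$. Harnack's inequality gives the required bound. As $Z$ is a finite union of arcs, $t\#\E_t\lesssim\eta$ for small $t$. Letting $\eta\to0$ produces the sequence.
\end{proof}

\subsection{A minimal set of boundary values}

Suppose, in order to prove Theorem \ref{nobound}, that a constant $C_0$ exists. Consider relatively closed subsets $Y$ of
\begin{equation*}
\{(x,y)\in X\times\C^2:x\cdot y=1,\ |y|\leq C_0\}
\end{equation*}
whose fibers $Y_x$ are convex.

\begin{definition}
A \emph{$Y$-solution} for $F\in\F$ is a holomorphic $g$ with $\|g\|_*\leq C_0$ whose boundary values satisfy $(F,g)\in Y$ almost everywhere on $\Sp$. We call $Y$ \emph{sufficient} if every $F\in\F$ has a $Y$-solution.
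\end{definition}

The notion of $Y$-solution is M\"obius invariant. Let $Y$ be sufficient. Its fibers are nonempty, since $\F$ contains the constants in $X$. For a real linear functional $\ell$ on $\C^2$, the function $\ell^+(x)=\max_{Y_x}\ell$ is upper semicontinuous. By convexity, the boundary condition on $g$ says exactly that, for each $\ell$, the function $\ell(g)$ is dominated by the Poisson integral of $\ell^+\circ F$. This has two consequences.

\begin{enumerate}
\item[(A)] If $g$ is a $Y$-solution for $F$, then $\limsup_{z\to\zeta}\ell(g(z))\leq\ell^+(F(\zeta))$ at \emph{every} $\zeta\in\Sp$.
\item[(B)] Let $F_j,F\in\F$, let $F_j\to F$ in measure on $\Sp$, and let $g_j$ be a $Y$-solution for $F_j$. Then a subsequence of $g_j$ converges locally uniformly to a $Y$-solution for $F$. This follows from Montel's theorem and Fatou's lemma.
\end{enumerate}

In particular, the $Y$-solutions for a given $F$ form a compact set. So for a chain of sufficient sets, each $F$ has a common solution. The intersection of the chain equals that of a countable subchain, and is therefore sufficient. By Zorn's lemma there is a \emph{minimal} sufficient set $Y$, which we now fix. We also fix $x\in X$ and $\ell$. Our aim is to show that $\ell$ is constant on $Y_x$.

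\begin{lemma}
\label{force}For each $\eps>0$ there are $F_1\in\F$ and automorphisms $\gamma_1,\ldots,\gamma_r$ with the following properties. The disks $\Delta_i=\gamma_i(\Delta)$ have disjoint boundaries, and $|F_1-x|<\eps$ on their closures. If $F\in\F$ is close enough to $F_1$, in measure on $\Sp$ and uniformly on these disks, then every $Y$-solution $g$ for $F$ satisfies
\begin{equation*}
\ell(g)\leq\ell^+(x)+\eps\ \text{ on every }\Delta_i,\qquad\ell(g(\gamma_i(0)))>\ell^+(x)-\eps\ \text{ for some }i.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\eps'\leq\eps$ so that $\ell^+(x')\leq\ell^+(x)+\eps$ for $|x'-x|<\eps'$. Remove from $Y$ the points $(x',y)$ with $|x'-x|<\eps'$ and $\ell(y)>\ell^+(x)-\eps$. What remains is a smaller closed set $Y'$ with convex fibers. By minimality some $F_1\in\F$ has no $Y'$-solution.

Thus each $Y$-solution $g$ for $F_1$ has a radial limit with $\ell(g(\zeta))>\ell^+(x)-\eps$ at some $\zeta$ where $|F_1(\zeta)-x|<\eps'$. For $\rho$ near $1$, the same inequality holds at the centre of the disk $\langle z,\zeta\rangle=\rho$, and $|F_1-x|<\eps'$ on the closure of that disk. By compactness, finitely many such disks serve for all $g$, with a uniform margin. A generic small rotation of each makes the boundary circles disjoint in the three-sphere. The first conclusion now follows from (A) and the maximum principle, and the second from (B).
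\end{proof}

Choose for each $i$ one of the sets $\E^i$ given by Lemma \ref{dominate}, with $2\eps$ in place of $\eps$ and a suitable fixed $C$. Apply that lemma to a holomorphic function with real part $\ell^+(x)+\eps-\ell(g\circ\gamma_i)$. For $F$ and $g$ as in Lemma \ref{force}, we obtain
\begin{equation}
|\ell(g(\gamma_i(v)))-\ell^+(x)|\leq C_Q'\eps\quad\text{for some }i\text{ and some }v\in\E^i.\label{hit}
\end{equation}

\begin{lemma}
\label{one}If $F_0\in\F$ and $f=F_0-x$ is divisible by $z_2^k$, then $F_0$ has a $Y$-solution with $\ell(g(0))=\ell^+(x)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $f$. For $v\in\Delta$ with $\delta(v)=t$, the second coordinate of $\tau_v(z)$ is $-\sqrt t\,z_2/(1-\langle z,v\rangle)$. Its $j$th radial derivative is $O(t^{-j}\kappa(z,v)^{1/2})$, and $R^j\tau_v=O(t^{-j})$. Hence $|R^j(f\circ\tau_v)|\lesssim t^{-j}\kappa(z,v)^{M+1}$. With the sets of Lemma \ref{dominate}, the sequence
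\begin{equation*}
u_t=\sum_{v\in\E_t}f\circ\tau_v
\end{equation*}
therefore concentrates on $\partial\Delta$. It vanishes on $\Delta$. Separating the nearest point $v_0$ and using Lemma \ref{bump}, we get
\begin{equation}
u_t(z)=f(\tau_{v_0}(z))+O(Q^{-1}),\qquad[u_t]\leq[F_0]+O(Q^{-1/p}).\label{copies}
\end{equation}

Take $Q$ large, then $\eps$ with $(1+C_Q')\eps\leq1/Q$, and then $F_1$ and $\gamma_i$ from Lemma \ref{force}. Put $F=F_1+\sum_iu_{t_i}\circ\gamma_i^{-1}$, where $t_1,\ldots,t_r$ are chosen successively very small. By (\ref{maximum}) and (\ref{copies}), $[F]<1$. On a fixed neighbourhood of $\partial\Delta_i$ we have $F=x+u_{t_i}\circ\gamma_i^{-1}+O(\eps)$, which is within $O(1/Q)$ of $F_0(\overline\B)$. Outside these neighbourhoods $F$ is as close to $F_1$ as we wish. So $F\in\F$. Moreover $F$ is as close to $F_1$ as we wish in measure, and on each $\partial\Delta_i$, hence on each $\Delta_i$.

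Let $g$ be a $Y$-solution for $F$, and take $i$ and $v$ from (\ref{hit}). If $\zeta\in\Sp$ and $|\zeta_2|^2\geq Q^{-1/2}$, then $d(\tau_v\zeta,v)=t_i/d(\zeta,v)\leq2t_i\sqrt Q$. So $\tau_v\zeta$ is near $\partial\Delta$, and $v$ is the point of $\E^i$ nearest to it. By (\ref{copies}), $F\circ\gamma_i\circ\tau_v=F_0+O(1/Q)$ at such $\zeta$. Let $Q\to\infty$ and apply (B) to $g\circ\gamma_i\circ\tau_v$.
\end{proof}

Next we carry the extremal value from one disk to any finite number of disks. Here we use that $X$ is simply connected.

\begin{lemma}
\label{many}Let $F\in\F$, and suppose that $F-x$ vanishes to order $k$ along each of the disks $D_0,\ldots,D_r$. Then $F$ has a $Y$-solution with $\ell(g)=\ell^+(x)$ on all of them.
\end{lemma}

\begin{proof}
We may assume that the disks are distinct and that $D_0=\Delta$. Then $F-x$ is divisible in $\Hol$ by the product $\Pi$ of $z_2^k$ and the affine functions defining $D_1,\ldots,D_r$.

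Choose $\zeta\in\partial D_1$ and a circle $\Sigma=\{(e^{i\alpha}\cos\theta,e^{i\beta}\sin\theta):\theta\in\mathbb R\}$ through $\zeta$. Put
\begin{equation*}
q=e^{-2i\alpha}z_1^2+e^{-2i\beta}z_2^2,\qquad u_t=\left(\frac t{1+t-q}\right)^{M+1},\qquad\mathcal N_t=\{z\in\B:q(z)=1-t\}.
\end{equation*}
The set $\mathcal N_t$ is an annulus meeting $\Delta$. For small $t$ it also meets $D_1$. Indeed, parametrize the line of $D_1$ by $\zeta+\mu e$ with $\langle e,\zeta\rangle=1$. Then $q=1+2\mu+O(\mu^2)$, so $q=1-t$ at a point where $|z|^2=1-t+O(t^2)$.

We have $u_t=1$ on $\Sigma$, and we claim that $u_t$ concentrates on $\Sigma$. To see this, take $\alpha=\beta=0$ and write $z=\xi+i\eta$ with $\xi,\eta\in\mathbb R^2$. Then $|1-q|\gtrsim1-|\xi|^2+|\xi\cdot\eta|\gtrsim\min_\Sigma d(z,\cdot)$. So we may take for $\E_t$ a maximal $\sqrt t$-separated subset of $\sqrt{1-t}\,\Sigma$. It is $1$-sparse and has $O(t^{-1/2})$ points.

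The polynomial $\Pi$ has finitely many zeros on $\Sigma$, and $F=x$ at them. Since $X$ is simply connected, $F|_\Sigma$ is homotopic in $X$ to the constant $x$, relative to these zeros. Take $\eps$ small compared with the distance from the homotopy to $\partial X$. Choose stages $H_0=F|_\Sigma,H_1,\ldots,H_J=x$ of the homotopy with $|H_{j+1}-H_j|<\eps$.

Starting with $F^0=F$, suppose that $F^j\in\F$, that $\Pi$ divides $F^j-x$, and that $|F^j-H_j|<\eps$ on $\Sigma$. Holomorphic polynomials restrict to all trigonometric polynomials on $\Sigma$, and $H_{j+1}-F^j$ vanishes at the zeros of $\Pi$. Hence there is a polynomial map $h$, divisible by $\Pi$, with $|F^j+h-H_{j+1}|<\eps$ on $\Sigma$. Then $|h|<3\eps$ on $\Sigma$. By Lemma \ref{insert} we can take $F^{j+1}=F^j+hu_t$ for small $t$. A last application of that lemma shows that
\begin{equation*}
F'=x+(F^J-x)(1-2^{M+1}u_t)
\end{equation*}
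belongs to $\F$ for small $t$. Now $F'-x$ is divisible by $\Pi\cdot(q-1+t)$, and $F'$ is as close to $F$ in measure as we wish.

Replace $\Pi$ by this product and repeat the construction for $D_2,\ldots,D_r$. (The new factors do not vanish on $\partial\Delta$, so they have finitely many zeros on each later circle.) We obtain $F''\in\F$, close to $F$ in measure, with $z_2^k$ dividing $F''-x$. It equals $x$ on the disks, and on annuli joining each of them to $\Delta$. Let $g$ be the $Y$-solution for $F''$ given by Lemma \ref{one}. By (A) and the maximum principle, $\ell(g)\leq\ell^+(x)$ on each of these disks and annuli. Equality holds at the origin. By the strong maximum principle it holds on $\Delta$, then on the annuli, and then on every $D_j$. Finally let $F''\to F$ and use (B).
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{nobound}]
Apply Lemma \ref{force} to $-\ell$, with $\eps$ small. For the sets of Lemma \ref{dominate} with $Q=1$, put
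\begin{equation*}
\Theta_t=\prod_{v\in\E_t}(1-\vartheta\circ\tau_v)^k,\qquad\vartheta(z)=(2z_2)^k.
\end{equation*}
Then $\Theta_t=1$ on $\Delta$, and $\Theta_t$ vanishes to order $k$ on each $\tau_v(D)$, where $D$ is the disk $z_2=\frac12$. As in Lemma \ref{one}, $|R^j(\vartheta\circ\tau_v)|\lesssim t^{-j}\kappa(z,v)^{M+1}$. The sum $\sum_v\kappa(z,v)^{M+1}$ is bounded, and hence so are all subproducts of $\Theta_t$. By Leibniz' rule, $\Theta_t-1$ concentrates on $\partial\Delta$, with a constant independent of $\eps$.

We now apply Lemma \ref{insert} once for each $i$, after composing with $\gamma_i$. For $t_1,\ldots,t_r$ successively small, this shows that
\begin{equation*}
F=x+(F_1-x)\prod_i\Theta_{t_i}\circ\gamma_i^{-1}
\end{equation*}
belongs to $\F$, and it is as close to $F_1$ as Lemma \ref{force} requires. By Lemma \ref{many}, $F$ has a $Y$-solution $g$ with $\ell(g)=\max_{Y_x}\ell$ on all the disks $\gamma_i\tau_v(D)$. By (\ref{hit}) for $-\ell$, there are $i$ and $v$ with $\ell(g(\gamma_i(v)))=\min_{Y_x}\ell+O(\eps)$.

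We have $F=x+O(\eps)$ on a neighbourhood of $\partial\Delta_i$ that does not depend on the $t_i$. So $F\circ\gamma_i\circ\tau_v\to x$ in measure when $\eps\to0$ and the $t_i$ are taken small enough. By (B) we obtain a $Y$-solution $g_0$ for the constant map $x$, with
\begin{equation*}
\ell(g_0(0))=\min_{Y_x}\ell,\qquad\ell(g_0)=\max_{Y_x}\ell\ \text{ on }D.
\end{equation*}
But $g_0$ takes its values in $Y_x$. So the harmonic function $\ell(g_0)$ has an interior minimum and is constant. Since $\ell$ and $x$ were arbitrary, every fiber $Y_x$ is a single point $G(x)$.

The map $G$ is bounded with closed graph, hence continuous. For $x\in X$ and all small $e\in\C^2$, the map $x+z_1e$ belongs to $\F$. Therefore $G(x+\zeta_1e)$ is the boundary function of an element of the ball algebra, and $\int_{|\mu|=1}G(x+\mu e)\,d\mu=0$. By Morera's theorem for small circles, $G$ is holomorphic on $X$. By Hartogs' theorem it extends to $|x|<2$, and the identity $x\cdot G(x)=1$ extends with it. This is absurd at $x=0$.
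\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \protect\ref{main}(2)]
By Theorem \ref{nobound} there are $F_l\in\F$ having no solution with $\|g\|_*\leq l$. Let $e_1=(1,0)$. Passing to a subsequence, we may assume that $F_l(e_1)\to x_*$, and that $c_l=x_*-F_l(e_1)$ satisfies $|c_l|<\frac14$. Let $l(j)$, $j\geq1$, take every value infinitely often. Choose disjoint relatively open sets $O_j\subset\overline\B\setminus\{e_1\}$ that meet $\Sp$ and shrink to $e_1$.

Let $\gamma_j$ be a hyperbolic automorphism with attracting point $e_1$ and repelling point in $O_j$, and put $u_j=F_{l(j)}\circ\gamma_j-F_{l(j)}(e_1)$. Replacing $\gamma_j$ by a high iterate and using (\ref{maximum}), we arrange inductively that
\begin{equation*}
|u_j|<2^{-j-2}\text{ off }O_j,\qquad\gamma_j^{-1}\{|z|\leq1-1/j\}\subset O_j,\qquad[u_1+\cdots+u_j]<1.
\end{equation*}
Then $\varphi=x_*+\sum u_j$ satisfies $\frac12\leq|\varphi|\leq3$ and $[\varphi]\leq1$. So its components lie in $K_p^\sigma(\B_2)$. Since $u_i(e_1)=0$, the sum $\sum_{i\neq j}u_i$ tends to zero uniformly on $O_j$. Thus $\varphi\circ\gamma_j^{-1}\to F_l+c_l$ locally uniformly as $j\to\infty$ with $l(j)=l$.

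Suppose that $\varphi\cdot g=1$ and $\|g\|_*<\infty$. Normal families give $g_l$ with $(F_l+c_l)\cdot g_l=1$ and $\|g_l\|_*\leq\|g\|_*$. For large $l$ the maps $g_l/(1-c_l\cdot g_l)$ are solutions for $F_l$, and a Neumann series shows that their norms are bounded. This contradiction settles the case $n=2$.

For $n>2$ write $z=(z',z'')\in\C^2\times\C^{n-2}$. By subharmonicity in $z''$, restriction to $z''=0$ maps $B_p^\sigma(\B_n)$ boundedly into $B_p^\sigma(\B_2)$. Hence it maps $K_p^\sigma(\B_n)$ into $K_p^\sigma(\B_2)$. So it suffices to check the one-box condition for $\varphi(z')$ on a box $S(\zeta,r)\subset\B_n$. If $|\zeta''|^2\geq8r$, then $1-|z'|^2\geq2r$ on the box. Thus $|R^m\varphi|\lesssim r^{-m}$ there, which is enough. Otherwise the box projects into a box of size $O(r)$ in $\B_2$, and integration in $z''$ reduces the condition to the one in $\B_2$.
\end{proof}

\end{document}
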